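\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\gf}{\mathbb F}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\cS}{\mathcal S}

\title{Classification of permutation trinomials of Niho type\\ over large finite fields with even characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Many permutation trinomials of $\gf_{q^2}$ of the form $x^rh(x^{q-1})$ are known for even $q$, but they have been characterized only for special exponents. We classify them for all exponents and all coefficients, provided that $q$ exceeds an explicit quartic function of the reduced exponents. There are exactly three infinite series of exponents and twelve sporadic exponent triples, and we determine the admissible coefficients in each case. In particular, the known list of exponents for trinomials with coefficients $1$ is complete in this range. The proof rests on an inequality for the ramification of exceptional rational functions.
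\end{abstract}

\section{Introduction}

A polynomial over a finite field is called a permutation polynomial when it induces a bijection of the field. Those with few terms are the most sought after, because of their uses in the study of APN functions, difference sets and cyclic codes. Ding, Qu, Wang, Yuan and Yuan \cite{DQWYY} constructed several classes of permutation trinomials in even characteristic, and pointed out that a characterization was lacking. Their examples over $\gf_{q^2}$, $q=2^m$, are of \emph{Niho type}: the three exponents are congruent modulo $q-1$. Permutation polynomials of this type have been the subject of more than a hundred papers; see \cite{DZ}.

Up to a constant factor, every trinomial of Niho type induces the same map as
\begin{equation}\label{eq-f}
f(x)=x^rh(x^{\ell(q-1)}),\qquad h(x)=1+ax^s+bx^t,\qquad r\equiv \ell(k+t)\pmod{q+1},
\end{equation}
where $a,b\in\gf_{q^2}^*$, the integers $r,\ell$ are positive, and
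\[
k\ge0,\qquad 0<s<t,\qquad \gcd(k,s,t)=1,\qquad s\text{ is odd if }k=0 .
\]
Indeed, a common divisor of $k,s,t$ can be absorbed in $\ell$, and reversing the order of the terms replaces $(k,s,t)$ by $(-k,t-s,t)$ and $\ell$ by $-\ell$ modulo $q+1$. The multiplier $\ell$ also accounts for the fractional exponents used in the literature. For $a=b=1$, the following triples $(k,s,t)$ are known to give permutations for infinitely many $q$.
\begin{enumerate}
\item The triples with $t=2s$ (\cite[Theorem 3.4]{DQWYY} and \cite{Z2}).
\item $(0,1,2^i+1)$ and $(1,1,2^i)$ \cite{LH2}. The case $(0,1,3)$ is \cite[Theorem 3.2]{DQWYY}.
\item $(1,1,3)$ \cite{GS,LQLF}, and $(1,4,5)$ and $(1,4,6)$ \cite{LQLF}.
\item $(1,3,4)$ \cite{LH1,LQLF} and $(0,5,7)$ \cite{LH1}.
\item $(1,6,8)$ and $(1,2,10)$ \cite{DeZ}, and $(1,4,10)$ \cite{LiHu}.
\item $(1,1,6)$, due to Yadav, Gupta, Singh and Yadav (see \cite[Table 1]{GHV}).
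\end{enumerate}
Less is known in the converse direction. Following work on single triples such as \cite{Bar,Hou}, Ding and Zieve \cite{DZ} determined all admissible coefficients for the two series in item 2. Bartoli and Timpanella \cite{BT} gave necessary conditions for a subfamily with odd exponents. Other triples have been excluded individually, for example $(2,3,7)$ in \cite{GHV}, by proving that a particular curve is absolutely irreducible.

In this paper we treat all triples and all coefficients at once, under the single assumption $q>4(k+t)^4$. The classification is stated in Section 2. In Section 3 we prove some general constraints on the ramification of exceptional rational functions, and deduce that $k\le1$. Sections 4, 5 and 6 deal with the three parity cases that remain, and Section 7 contains concluding remarks.

Throughout, $q=2^m$, $K$ is an algebraic closure of $\gf_q$, $\bar a=a^q$, and $U=\{x\in K:x^{q+1}=1\}$. We write $\omega$ for either root of $x^2+x+1$, and $\tr_m$ for the absolute trace of $\gf_q$. We put
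\[
w=t-s,\quad d=\gcd(s,t),\quad A=a\bar a,\quad B=b\bar b,\quad \epsilon=1+A+B .
\]

\section{The classification}

By a \emph{scaling} we mean the replacement of $h(x)$ by $h(\gamma x)$ with $\gamma\in U$. Our main result is the following.

\begin{theorem}\label{thm-main}
Let $f$ be as in \eqref{eq-f}, and let $q>4(k+t)^4$. Then $f$ permutes $\gf_{q^2}$ if and only if $\gcd(r,q-1)=\gcd(\ell,q+1)=1$ and, after a scaling, $(k,h)$ appears in Table \ref{tab}. These conditions are sufficient for every $q=2^m$.
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{|r|c|l|l|}\hline
Row&$k$&$h(x)$&Conditions\\ \hline
1&any&$1+ax^s+bx^{2s}$&$a=\bar ab$, $\gcd(k,q+1)=1$, $h$ has no root in $U$\\
2&0&$1+ax+bx^{Q+1}$&$a^Q=\epsilon^{Q-1}\bar ab$, $\tr(A/\epsilon)=\mathrm{lcm}(m,i)/j$\\
3&1&$1+ax+bx^{Q}$&$a^Q=\epsilon^{Q-1}b$, $\tr((A+B)/\epsilon)=\mathrm{lcm}(m,i)/j$\\ \hline
4&1&$1+ax+ax^3$&$a\in\gf_q$, $z^3+az+a$ has no root in $\gf_q$\\
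5&1&$1+x^4+x^5$&$2\mid m$, $3\nmid m$\\ \hline
6&1&$1+x^3+x^4$&$2\mid m$\\
7&0&$1+x^5+x^7$&$2\mid m$\\
8&1&$1+x+x^6$&$3\nmid m$\\
9&1&$1+\omega x^3+\omega x^6$&$4\mid m$\\
10&1&$1+x^9+\omega x^{12}$&$4\mid m$\\ \hline
11&1&$1+(\beta+\beta^3)x^2+\beta^2x^4$&$\beta\in\gf_q\setminus\gf_2$, $\tr_m(1/(1+\beta))=1$\\
12&1&$1+x^4+x^6$&$3\nmid m$\\
13&1&$1+ax^6+x^8$&$a\in\gf_q$, $z^4+az+a$ has no root in $\gf_q$\\
14&1&$1+x^4+x^{10}$&$5\nmid m$\\
15&1&$1+x^2+x^{10}$&$2\mid m$, $3\nmid m$\\ \hline
\end{tabular}
\caption{In rows 2 and 3, $Q=2^i$ with $i\ge1$, $j$ is the largest power of $2$ dividing $\gcd(m,i)$, and $\tr$ is the trace from $\gf_q$ to $\gf_{2^j}$.}\label{tab}
\end{table}

We have not found rows 9, 10 and 11, or row 13 with $a\ne1$, in the literature. Scalings preserve $B$, and $B\ne1$ in rows 9--11. Hence we obtain the following.

\begin{corollary}
If $a=b=1$, $q>4(k+t)^4$ and $f$ permutes $\gf_{q^2}$, then $(k,s,t)$ is one of the triples listed in the Introduction.
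\end{corollary}

We begin the proof with a standard reduction \cite{Z1,Z2}. Put
\[
\hat h(x)=x^t+\bar ax^w+\bar b,\qquad g(x)=x^k\hat h(x)/h(x),\qquad n=\deg g\le k+t .
\]
Then $f$ permutes $\gf_{q^2}$ if and only if $\gcd(r,q-1)=\gcd(\ell,q+1)=1$, $h$ has no root in $U$, and $g$ permutes $U$. These conditions are invariant under scalings. The quotient $\hat h/h$ is constant exactly when $t=2s$ and $a=\bar ab$, and this gives row 1. For the triples of rows 2 and 3, the stated conditions are necessary and sufficient for every $q$; this is \cite[Theorems 1.1 and 1.3]{DZ} with one coefficient equal to zero.

A root of $h$ in $U$ is also a root of $\hat h$. In rows 4--15, $\gcd(h,\hat h)$ is $1+x+x^2$ (rows 5 and 7), its square (row 15), $1+\omega x^3+x^6$ (row 10), or $1$. So in these rows $h$ has no root in $U$. We therefore make the following standing assumption.
\begin{quote}
\emph{$\hat h/h$ is not constant, $h$ has no root in $U$, and $(k,s,t)$ is not as in rows 2 and 3.}
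\end{quote}

The function $g$ commutes with $\sigma(x)=x^{-q}$, whose set of fixed points is $U$. A linear fractional change of coordinate turns $U$ into $\mathbb P^1(\gf_q)$, $\sigma$ into the Frobenius map, and $g$ into a function over $\gf_q$ \cite{Z2}. A separable function is \emph{exceptional} if the diagonal is the only component over $K$ of the curve $g(X)=g(Y)$ that is fixed by $\sigma$. We shall use two lemmas.

\begin{lemma}[{\cite[Theorems 1 and 2]{GTZ}}]\label{lem-GTZ}
An exceptional function over $\gf_q$ permutes $\mathbb P^1(\gf_q)$. A separable function of degree $n$ that permutes $\mathbb P^1(\gf_q)$ is exceptional if $q>4n^4$.
\end{lemma}

\begin{lemma}\label{lem-basic}
\emph{(a)} $g\notin K(x^j)$ for all $j\ge2$. In particular $g$ is separable.

\emph{(b)} Let $d$ be odd. Then $h$ is squarefree, and at a root of $h$ we have $\hat h=\Phi(u)/(bu)$, where $u=ax^s$ and $\Phi(u)=u^2+\epsilon u+A$. The number of common roots of $h$ and $\hat h$ is $cd$ with $c\in\{0,1,2\}$, so that $n=k+t-cd$. If $d=1$, then $c\ne1$.
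\end{lemma}

\begin{proof}
(a) Otherwise $j\mid k$, and the nonconstant polynomial $h/\gcd(h,\hat h)$ lies in $K[x^j]$. Group the terms of $h$ by their degrees modulo $j$. Each group is divisible by this polynomial, so none is a monomial. Hence $j\mid\gcd(k,s,t)$, which is false.

(b) One term of $h$ has a degree whose parity differs from that of the other two. At a root of $h$ this term equals $xh'$, so the root is simple. The formula for $\hat h$ follows from $bx^t=1+u$. The values of $x^s$ and $x^t$ determine $x^d$, which gives the count. Finally, $\sigma$ permutes the common roots without fixed points.
\end{proof}

A \emph{common root} always means a common root of $h$ and $\hat h$. Note that $n\ge2$, since $n=1$ forces $(k,s,t)=(0,1,3)$. By Lemma \ref{lem-GTZ}, it remains to show that $g$ is exceptional exactly in rows 4--15. This is done, for every $q$, in Corollary \ref{cor-k} and Theorems \ref{thm-even}, \ref{thm-odd} and \ref{thm-last}.

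\section{Ramification of exceptional functions}

Until Corollary \ref{cor-k}, $g$ is any separable rational function over $\gf_q$ of degree $n\ge2$. Let $\Omega$ be the set of roots of $g(X)=T$, with $T$ transcendental. Let $G\trianglelefteq\tilde G$ be the geometric and arithmetic monodromy groups acting on $\Omega$, so that $\sigma$ generates $\tilde G/G$.

A \emph{colour} is an orbit of $G$ on the ordered pairs of distinct elements of $\Omega$. Its \emph{valency} is $v(C)=|C|/n$. Colours correspond to the nondiagonal components of $g(X)=g(Y)$, so $g$ is exceptional if and only if $\sigma$ fixes no colour. For $(x,x')\in C$, let $D(C)$ be the number of $y\in\Omega$ such that $(y,x)$ and $(y,x')$ lie in different $G$-orbits. This is Babai's distinguishing number \cite{Bab}. Both $v$ and $D$ are invariant under $\sigma$. Put $D^*=\max_CD(C)$.

For $P\in\mathbb P^1(K)$, let $e_P$ be the ramification index, or simply the \emph{index}, and let $\delta_P$ be the different exponent. The points $P$ of a fibre of $g$ correspond to the orbits $\Omega_P$ of an inertia group $I\le G$, and $|\Omega_P|=e_P$. A colour \emph{occurs at} $P$ if it contains a pair from $\Omega_P$, that is, if its component passes through $(P,P)$. The component of $C$ has intersection number $2v(C)$ with the diagonal, and the union of these components meets the diagonal at $(P,P)$ with multiplicity $\delta_P$. Hence every colour occurs at some ramified point, and
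\begin{equation}\label{eq-diag}
\sum_{P\in\mathcal P}\delta_P\le2\sum_{C\in\cS}v(C)
\end{equation}
whenever $\cS$ contains all colours that occur at points of the set $\mathcal P$.

Two points $P,P'$ of a fibre are \emph{linked} if $I$ is intransitive on $\Omega_P\times\Omega_{P'}$, that is, if the two local extensions are not linearly disjoint. Points with coprime indices are not linked. A ramified point is \emph{isolated} if it is linked only to itself. Let $D_P$ be the largest value of $D$ on the colours occurring at $P$. Clearly
\begin{equation}\label{eq-DP}
D_P\le\sum_{P'\text{ linked to }P}e_{P'} .
\end{equation}
The next lemma is our main tool.

\begin{lemma}\label{lem-key}
Let $g$ be exceptional.

\emph{(a)} If $\mathcal P$ is a nonempty set of ramified points and $D_P\le D$ on $\mathcal P$, then $\sum_{P\in\mathcal P}\delta_P\le4D-8$. Equality implies $D_P=D$ for all $P\in\mathcal P$. In particular, $n\le2D^*-3$.

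\emph{(b)} If $n$ is even, then $4\mid n$. If moreover $n\ge8$, then $D^*\ge n/2+3$. If $n=4$, then $g$ has exactly one ramified point, and there $e_P=4$ and $\delta_P=6$.
\end{lemma}

\begin{proof}
Let $\cS$ be a set of colours of total valency $\nu$. Fix $x\in\Omega$, and let $Y$ be the set of the $\nu$ elements $y$ such that the colour of $(x,y)$ lies in $\cS$. Consider the $\nu(\nu+1)$ pairs $(x',y)\in Y\times(Y\cup\{x\})$. If $(x,y)\in C$, there are at most $v(C)-1$ elements $x'$ with $(y,x')$ in the orbit of $(y,x)$. If $y=x$, there are none. Therefore
\begin{equation}\label{eq-avg}
\sum_{C\in\cS}v(C)D(C)\ge\nu(\nu+2)-\sum_{C\in\cS}v(C)^2 .
\end{equation}

(a) Let $\cS$ consist of the colours occurring at points of $\mathcal P$ and their conjugates under $\sigma$. By exceptionality $v(C)\le\nu/2$ on $\cS$. So \eqref{eq-avg} gives $D\ge\nu/2+2$, with equality only if $D(C)=D$ on $\cS$. Now apply \eqref{eq-diag}. For the last statement, use $\sum_P\delta_P=2n-2$.

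(b) Suppose $n\equiv2\pmod4$. Let $S$ be a Sylow $2$-subgroup of $G_x$, $F$ its set of fixed points, and $N=N_G(S)$. Then $N$ is transitive on $F$ and $|N/S|\equiv2\pmod4$. So $N/S$ has a unique subgroup $N_0/S$ of index $2$. It contains $N_x/S$, and hence has two orbits on $F$. By the Frattini argument, some lift $\phi\in\tilde G_x$ of $\sigma$ normalizes $S$. The elements of $\phi N$ fix on average one point of $F$, while those outside $\phi N_0$ fix none. Thus some lift of $\sigma$ fixes two points, and so fixes a colour. This is a contradiction.

Since $n-1$ is odd, some $\sigma$-orbit of colours has odd length, at least $3$. Hence every valency is at most $\max\{(n-1)/3,(n-4)/2\}$. For $n\ge8$ this gives $v(C)\le n/2-2$, and we apply \eqref{eq-avg} to all colours. For $n=4$ all valencies are $1$. Then $g$ is the quotient by a subgroup of order $4$ of $\mathrm{PGL}_2(K)$, which is conjugate to a group of translations.
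\end{proof}

The following argument is a variant of Jordan's classical one; compare \cite[\S7.4]{DM}.

\begin{lemma}\label{lem-iso}
Let $g$ be exceptional and let $P$ be isolated. Then $g=g_1\circ g_2$, where $g_1,g_2$ are exceptional over $\gf_q$, and $g_2$ has degree $e_P$ and is totally ramified at $P$. Consequently:

\emph{(a)} $e_P\mid n$ and $e_P\ne2$. If $e_P=3$, then $g$ is invariant under an automorphism of order $3$ that fixes $P$.

\emph{(b)} If all ramified points are isolated, then one of them has index $n$.
\end{lemma}

\begin{proof}
Call $Y\subseteq\Omega$ homogeneous if, for each $y\notin Y$, all pairs $(y,x)$ with $x\in Y$ have the same colour. The set $\Omega_P$ and its $\tilde G$-translates are homogeneous, and so is the union of two homogeneous sets that meet. Starting from $\Omega_P$, keep adjoining translates that meet the current set. The process ends with a block $\Delta$ of $\tilde G$.

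Suppose $\Delta\ne\Omega_P$, and let $Y$ be the set before the last enlargement. Then $|\Delta|\le|Y|+e_P-1\le2|Y|-1$. Take $y\in\Delta\setminus Y$. The colour containing $\{y\}\times Y$ has valency at least $|Y|$. This colour and its image under $\sigma$ are distinct, and both join only elements of the same block. Hence $2|Y|\le|\Delta|-1$, a contradiction.

So $\Omega_P$ is a block, which yields the decomposition. Composition factors of an exceptional function are exceptional. An exceptional function cannot have degree $2$, and is cyclic if it has degree $3$. This gives (a). In (b), \eqref{eq-DP} and Lemma \ref{lem-key} give a point with $e_P>n/2$, and $e_P\mid n$.
\end{proof}

\begin{lemma}\label{lem-prime}
Let $g$ be exceptional of prime degree, and let $1<e_P<n$. Then $P$ is linked to $(n-1)/e_P$ points of index $e_P$.
\end{lemma}

\begin{proof}
The group $G$ is not $2$-transitive, so $G\le\mathrm{AGL}_1(n)$ by Burnside's theorem \cite[\S3.5]{DM}. The intransitive subgroup $I$ fixes one element and is semiregular on the others.
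\end{proof}

Suppose now that $e_P=Q>1$ is a power of $2$. Write $g-g(P)=\sum c_i\xi^i$ in a local parameter $\xi$, using $1/g$ at a pole. Let $\kappa_P$ be the least $i$ with $c_i\ne0$ and $Q\nmid i$. We call
\[
\iota_P=c_{\kappa_P}^{\,Q}/c_Q^{\,\kappa_P}
\]
the \emph{invariant} of $P$. Neither $\kappa_P$ nor $\iota_P$ depends on $\xi$. At $x_0\in K^*$ we always take $x=x_0(1+\xi)$. We call $P$ \emph{regular} if $\kappa_P-1$ is a power of $2$; then $\delta_P=\kappa_P-1$. The \emph{class} of a regular point is the set of points of the same index that are linked to it.

\begin{lemma}\label{lem-local}
\emph{(a)} Let $P,P'$ be points of index $Q$ in one fibre, with $\min(\kappa_P,\kappa_{P'})$ odd. If they are linked, then $\kappa_P=\kappa_{P'}$ and $\iota_P=\iota_{P'}$. The converse holds if $Q=2$ and $\kappa_P=3$.

\emph{(b)} The points in the class of a regular point have isomorphic local extensions.

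\emph{(c)} Let $g$ be exceptional. Consider $R\ge1$ regular points of index $Q$ and different exponent $\delta$, lying in fibres where every index is $Q$ or odd. Let $\mu$ be the largest size of their classes. Then each of these classes has at least two points, and
\begin{equation}\label{eq-reg}
\delta R\le8\mu-8,
\end{equation}
with equality only if all these classes have size $\mu$.
\end{lemma}

\begin{proof}
Choose a parameter $\pi$ with $g-g(P)=\pi^Q+\iota_P^{1/Q}\pi^{\kappa_P}+\cdots$, and likewise $\pi'$ at $P'$. In a compositum, give $\pi$ valuation $1$; then $\pi'/\pi\equiv1$. If $(\kappa_P,\iota_P)\ne(\kappa_{P'},\iota_{P'})$, then $\pi+\pi'$ has valuation $\min(\kappa_P,\kappa_{P'})/Q$, so the extensions are linearly disjoint. If $Q=2$ and $\kappa_P=3$, the local extension is given by $Y^2+Y=1/(\iota_P(g-g(P)))$. This proves (a).

Let $P$ be regular, and let $\pi(1+\eta)\ne\pi$ be a conjugate of $\pi$. Then $\eta$ has valuation $(\kappa_P-Q)/(Q-1)$, a fraction in lowest terms. So $I$ is $2$-transitive on $\Omega_P$. The Sylow $2$-subgroup of $I$ is normal, and each of its complements fixes one element of $\Omega_P$ and is transitive on the others. Let $P'$ be in the class of $P$, and let $y\in\Omega_{P'}$. Then $I_y$ contains a complement and is intransitive on $\Omega_P$. So it fixes some $x\in\Omega_P$, and $I_y=I_x$. This proves (b).

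It also shows that at most two elements of $\Omega_{P'}$ distinguish a given pair in $\Omega_P$. So in (c), $D_P$ is at most twice the size of the class of $P$, and Lemma \ref{lem-key}(a) applies.
\end{proof}

We now return to $g=x^k\hat h/h$.

\begin{corollary}\label{cor-k}
Let $g$ be exceptional. Then $k\le1$. If $d\ge3$ is odd, then each ramified fibre has $d$ distinct isomorphic copies, and some ramified point is not isolated.
\end{corollary}

\begin{proof}
Let $k\ge2$. The point $0$ has index $k$. The index of every other zero of $g$ is the $2$-part of $d$, which is prime to $k$. So $0$ is isolated. The factor $g_2$ of Lemma \ref{lem-iso} is totally ramified at $0$ and at $\sigma(0)=\infty$. Hence $g\in K(x^k)$, contrary to Lemma \ref{lem-basic}.

If $d\ge3$ is odd, then $k=1$, the fibres over $0$ and $\infty$ are unramified, and $g(\zeta x)=\zeta g(x)$ for $\zeta^d=1$. By the Riemann--Hurwitz formula there cannot be three points of index $n$, so Lemma \ref{lem-iso}(b) gives the last claim.
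\end{proof}

\section{The case that $s$ and $t$ are even}

The exceptional functions in this section come from isogenies of elliptic curves. This source of examples is well known; see \cite{GMS,TF}. We need it in the following form.

\begin{lemma}\label{lem-isog}
Suppose that every ramified fibre of $g$ consists of one unramified point and one class of points of index $2$. Then $G=\Lambda\rtimes\{\pm1\}$ with $\Lambda$ abelian and regular. Suppose also that $k=1$, $h\in\gf_q[x]$, and the fibre over $1$ is unramified. Then $g$ is exceptional if and only if $x+x^{-1}\notin\gf_q$ for all $x\ne1$ in this fibre.
\end{lemma}

\begin{proof}
The inertia groups have order $2$, and their different exponents add up to $4$. So the Galois closure has genus $1$. Its group $G$ is generated by involutions with fixed points. Hence the translations form a subgroup $\Lambda$ of index $2$, which is transitive since $n$ is odd.

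Identify the fibre over $1$ with $\Lambda$ so that $x=1$ is the origin. Then $\sigma$ acts as an automorphism of $\Lambda$. So does $x\mapsto1/x$, because $g(1/x)=1/g(x)$. This involution fixes only the origin, so it is $-1$. The colours correspond to the pairs $\{\pm v\}$ with $v\ne0$. Thus $\sigma$ fixes a colour if and only if $\sigma(x)=x^{\pm1}$ for some $x\neq1$ in the fibre.
\end{proof}

\begin{theorem}\label{thm-even}
Let $k=1$ and let $s,t$ be even. Then $g$ is exceptional if and only if, after a scaling, $h$ is in one of rows 11--15.
\end{theorem}

\begin{proof}
Write $h=p^Q$, where $Q$ is the $2$-part of $d$. In this proof the letters $a,b,s,t,w,d,c,B,\Phi$ refer to $p=1+ax^s+bx^t$. Let $p_0=p/\gcd(p,\hat p)$, normalized by $p_0(0)=1$, and let $t'=\deg p_0$. Since $g'=(\hat p/p)^Q$, the ramified points are the $t'$ zeros and the $t'$ poles of $g$ in $K^*$. They are regular with $e_P=\delta_P=Q$, and $\sigma$ interchanges zeros and poles.

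Suppose that $g$ is exceptional, and let $\mu\le t'$ be the largest size of a class. Then \eqref{eq-reg} gives $Q=2$ and $\mu\ge t'/2+1$. Let $s_*\in\{0,s,t\}$ be the exponent whose parity differs from that of the other two, and let $T_*$ be the corresponding term of $p$. Define a binomial $V$ by $V^2=T_*(p+T_*)/x$. With $u=ax^s$, the invariant of a pole is
\begin{equation}\label{eq-inv}
\iota=\frac{x\hat p^2}{T_*^2}=\Big(\frac{\hat p}{V}\Big)^2=\frac{x\,\Phi(u)^2}{b^2u^2T_*^2}.
\end{equation}
Multiplying $x$ by a $d$-th root of unity multiplies $\iota$ by the same root. So $\mu\le t'/d$, and $d=1$.

\medskip\noindent\textbf{Claim 1.} \emph{We have $\mu\le t/2+3$, and $\mu\le9$ if $t=14$.}

Choose integers $i,j$ with $si+tj=2s+2s_*-1$ and $|i-1|\le t/2$. At a pole $bx^t=1+u$. So by \eqref{eq-inv}, the function $u^i(1+u)^j/\Phi(u)^2$ is constant on each class. Its degree in $u$ is $4$ plus the sum of the negative parts of $i$, $j$ and $4-i-j$. Now
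\[
tj=s(2-i)+2s_*-1,\qquad t(4-i-j)=w(2-i)+2(t-s_*)+1 .
\]
If $i\le1$, then $j$ and $4-i-j$ are nonnegative. If $i\ge2$, their negative parts add up to at most $i-2$. So the degree is at most $\max\{4,3+|i-1|\}$. Since $u$ determines the pole, and $i$ is odd when $t$ is even, the claim follows.

\medskip\noindent\textbf{Claim 2.} \emph{We have $\mu=t'$.}

Suppose $\rho=t'-\mu>0$; then $\rho\ge2$. Let $\cS$ be the set of colours occurring at the $2\rho$ points outside the two largest classes, and let $\nu$ be its total valency. The set $\cS$ is stable under $\sigma$, and $2\rho\le\nu\le2t'$ by \eqref{eq-diag}. We have $D\le2\rho$ on $\cS$ and $D\le2\mu$ elsewhere. Applying \eqref{eq-avg} to all colours, we get
\[
2t'(2t'+2)-\tfrac12\nu^2-\tfrac12(2t'-\nu)^2\le2\rho\nu+2\mu(2t'-\nu).
\]
The left side is concave in $\nu$ and the right side is linear. So the inequality holds at $\nu=2t'$ or at $\nu=2\rho$. At $\nu=2t'$ it reads $t'+2\le2\rho$, which is false. At $\nu=2\rho$ it reads
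\[
t'(t'+4)\le3(\mu-\rho)^2 .
\]
From $\mu-\rho\le t'-4$ we get $t'\ge12$. By Claim 1, $\mu-\rho\le t-t'+6\le8$, so $t'\le12$. Hence $t'=12$, $t=14$ and $\mu=10$. This contradicts Claim 1.

\medskip
By Claim 2 and \eqref{eq-inv}, there is $\gamma\in K^*$ such that $p_0$ divides
\[
E=V+\gamma(\hat p+p/b)=V+\gamma\big(\bar ax^w+(a/b)x^s+\bar b+1/b\big).
\]
Note that $\deg E<t$.

First let $c=0$, so that $E=0$. If $t=2$, scale so that $b\in\gf_q$. As $V=\sqrt a(1+\sqrt b\,x)$, we get $b\ne1$ and $\bar ab+a=\sqrt b(1+b^2)$. Adding the conjugate equation gives $a=\bar a$, and so $a^2=b+b^3$. This is the polynomial of row 11, with $\beta=b$.

If $t\ge3$, then $B=1$ and the exponents of $V$ are $s$ and $w$. Comparing their sums gives $t=s_*+s-2$, and then $(s,t)=(2,3)$, $(2,5)$ or $(3,4)$. For $s=2$, scale so that $a\in\gf_q$. Then $E=0$ gives $\sqrt a=b^{\pm1}\in U$, so $a=b=1$. For $(3,4)$, scale so that $b=1$. Then $E=0$ gives $a=\bar a$. These are the polynomials of rows 12, 14 and 13.

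Conversely, $E=0$ for these four polynomials, so Lemmas \ref{lem-local}(a) and \ref{lem-isog} apply. The values $z=x+x^{-1}$ in Lemma \ref{lem-isog} are, for rows 11--14 respectively, the roots of
\[
z^2+(1+\beta)^2z+(1+\beta)^3,\qquad z^3+z+1,\qquad z^4+a^2z+a^2,\qquad z^5+z^3+1 .
\]
Since $h=p^2$, we obtain the conditions in the table.

Now let $c=2$, so that $t\ge4$. Scale so that $J=\gcd(p,\hat p)=1+\alpha x+x^2$. Then $JE=Lp$ with $\deg L\le1$. At a root of $J$ we have $\alpha V=Lp'$ and $V^2=xp'^2$. Hence $L=\sqrt\alpha(1+x)$, that is,
\begin{equation}\label{eq-JE}
(1+\alpha x+x^2)\sum_iE_ix^i=\sqrt\alpha\,(1+x)(1+ax^s+bx^t).
\end{equation}
Thus $E_0E_{t-1}\ne0$, which forces $s=1$ or $s=t-1$. In both cases at most one of $E_2,\dots,E_{t-2}$ is nonzero. Suppose $t\ge6$. Then two of $E_2,E_3,E_4$ vanish, and so does the third by \eqref{eq-JE}. The recurrence in \eqref{eq-JE} then gives $E_{t-1}=0$ if $s=1$, and $E_0=0$ if $s=t-1$. Hence $t\le5$.

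Let $t=5$, so that $E_3=0$. If $s=1$, then \eqref{eq-JE} gives $\alpha=1$. So $p=1+x+x^5=J\cdot(1+x^2+x^3)$, and $g$ is the function of row 12. This gives row 15. If $s=4$, then \eqref{eq-JE} gives $\alpha^3+\alpha^2+1=0$ and $E_2=\sqrt\alpha(1+\alpha+\alpha^2)=\sqrt\alpha\,\alpha b$, so $b=\alpha^3$. But $E_2^2=b$ by the definition of $E$. Hence $\alpha^6=1$, whereas $\alpha$ has order $7$.

Let $t=4$. The case $t=2$ applies to $p_0$. So after a new scaling $p_0=1+a_0x+\beta x^2$, where $a_0^2=\beta+\beta^3$ and $\beta$ is as in row 11. Write $p/p_0=1+c_1x+c_2x^2$; here $c_2\in U$. The two vanishing coefficients of $p$ determine $c_1$ and $c_2$ as elements of $\gf_q$, so $c_2=1$. If $s=1$, they give $\beta^2+\beta=0$, which is false. If $s=3$, they give $c_1=\beta=\omega$. Since $1+\omega x+x^2$ has no root in $U$, we get $4\mid m$. This contradicts $\tr_m(1/(1+\beta))=1$, and the proof is complete.
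\end{proof}

\section{The case that $k+t$ is odd}

From now on $k\le1$ and $d$ is odd. Two special functions will appear, and we treat them first.

\begin{lemma}\label{lem-five}
Suppose that $g$ becomes $z+1/(\alpha(z^2+z)^2)$ after linear fractional changes of both coordinates over $K$. Then $g$ is exceptional if and only if $\alpha=1$ and $\sigma$ interchanges the two ramified points.
\end{lemma}

\begin{proof}
Call this function $T$. Its ramified points are $z=0$ and $z=1$, with $e_P=2$ and $\delta_P=4$. Comparing the coefficients of $z^{-6}$ and $z^{-3}$ shows that the local extension at $0$ is given by $Y^2+Y=\alpha T^3+\beta T$ for some $\beta$. Since $T(z+1)=T(z)+1$, the extension at $1$ is obtained by replacing $T$ by $T+1$. The right sides differ by $\alpha(T^2+T)$ plus a constant. So the two points are linked if and only if $\alpha=1$, and exceptionality requires this.

If $\alpha=1$, then $G$ is dihedral by Lemma \ref{lem-isog}. There are two colours, and one occurs at each of the two points.
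\end{proof}

\begin{lemma}\label{lem-seven}
Suppose that $k=1$, $d=3$, $n=7$, and some fibre has two points of index $3$. Then $m$ is even, and after a scaling the reduced denominator of $g$ is $1+\omega x^3+\omega x^6$. For even $m$, the function with this reduced denominator is exceptional if and only if $4\mid m$.
\end{lemma}

\begin{proof}
Let $1+a_0x^3+b_0x^6$ be the reduced denominator, and let $x_0$ be the third point of the fibre. After $x$ is replaced by $x_0x$, the fibre is given by a polynomial $(x+1)(x^2+\alpha x+\beta)^3$ with $\alpha\beta\ne0$ and with no terms of degree $5$ or $2$. This forces $\beta=1$ and $\alpha^2+\alpha+1=0$. So the polynomial is
\[
(x+1)(x^2+\omega^2x+1)^3=x^7+\omega(x^6+x^4+x^3+x)+1 .
\]
Hence $a_0x_0^3=b_0x_0^6=\bar a_0x_0^{-3}=\omega$. Then $\omega^2=a_0\bar a_0\in\gf_q$, so $m$ is even and $x_0^3\in U$. As $3\nmid q+1$, a scaling gives the stated form.

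This function has three branch points, each with inertia of order $3$. So its Galois closure has genus $1$, and $G$ has order $21$. The two colours join the element of $\Omega$ at $x=1$ to the two orbits of length $3$. Thus $g$ is exceptional if and only if $\sigma$ interchanges the roots of $x^2+\omega^2x+1$. These roots have order $5$, so the condition is $4\mid m$.
\end{proof}

\begin{theorem}\label{thm-odd}
Let $k\le1$, and let $d$ and $k+t$ be odd. Then $g$ is exceptional if and only if, after a scaling, $(k,h)$ is in one of rows 6--10.
\end{theorem}

\begin{proof}
Here $s$ is odd. If $k=0$, put $u=x^s$, $y=x^w$ and $\theta=1$. If $k=1$, put $u=x$ and $y=x^{\gcd(t,s-1)}$, and write $x^t=y^\theta$, $x^{s-1}=y^{\theta'}$. In both cases $y=x^{Qp}$, with $p$ odd and $Q\ge2$ a power of $2$. We have $x^k\hat h=F_0+uF_1$ and $h=H_0+uH_1$ with $F_i,H_i\in K[y]$, and
\[
xg'=\frac{uW}{h^2},\qquad W=F_0H_1+F_1H_0=
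\begin{cases}\bar aby^2+\epsilon y+a\bar b&\text{if }k=0,\\ by^{2\theta}+\epsilon y^\theta+\bar b&\text{if }k=1.\end{cases}
\]
For a root $y_0$ of $W$, we call the set of the $p$ points with $y=y_0$ a \emph{packet}. The packets contain all common roots and all ramified points in $K^*$. On a packet, $u$ runs through a coset of the $p$-th roots of unity.

At $y_0$ the four polynomials $F_i,H_i$ are nonzero. Put $\lambda=F_0(y_0)/H_0(y_0)$. Then
\[
g+\lambda=(y+y_0)\,\frac{L_1(u)+O(\xi^Q)}{L_2(u)+O(\xi^Q)},\qquad L_2(u)=H_0(y_0)+uH_1(y_0),
\]
where $\deg L_1\le1$. We have $L_1\ne0$, because the $F_i+\lambda H_i$ are linear in $y$ if $\theta=1$, and are squarefree trinomials if $\theta>1$. The determinant of $L_1$ and $L_2$ is $W'(y_0)$.

A point of the packet with $L_1L_2\ne0$ has index $Q$. It is regular, because $g(u_0,y)\in K[[\xi^Q]]$ and $g(u,y)-g(u_0,y)$ is $(u+u_0)W$ times a unit. Up to factors that are constant on the packet, $c_Q=L_1/L_2$ and $c_\kappa=u/L_2^2$. This gives two kinds of packets.
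\begin{itemize}
\item[(I)] \emph{$y_0$ is a multiple root.} Then $L_1$ and $L_2$ are proportional, and all points have index $Q$. All are regular except for at most one common root. The invariant is proportional to $(u/L_2^2)^Q$, so a class has at most two points in the packet.
\item[(II)] \emph{$y_0$ is a simple root.} A zero of $L_1$ has index $Q+1$. A zero of $L_2$ is a common root and has index $Q-1$. The other points are regular with $\delta_P=Q$. If $Q=2$, the invariant is proportional to $u^2/(L_1^3L_2)$. Then a class has at most four points in the packet, and at most three if $p=5$.
\end{itemize}
For the last assertion, write $L_1=\alpha_1u+\alpha_0$, $L_2=\beta_1u+\beta_0$ and $\Delta=\alpha_1\beta_0+\alpha_0\beta_1\ne0$. The points of a class are roots of a polynomial
\begin{equation}\label{eq-quartic}
\alpha_1^3\beta_1u^4+\alpha_1^2\Delta u^3+\gamma u^2+\alpha_0^2\Delta u+\alpha_0^3\beta_0 .
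\end{equation}
If this were proportional to $(u^5+1)/(u+1)$ after rescaling $u$, we would get $\Delta=0$.

Suppose that $g$ is exceptional. Let $R$ be the number of regular points in packets, and let $\mu$ be the largest size of their classes. The converse is checked as each row appears.

\medskip\noindent\textbf{Case 1: $\theta=1$.}
Here $k=0$ or $s=1$, so $d=1$. Distinct packets lie in distinct fibres. If $s=1$, then $0$ and $\infty$ are unramified. If $s>1$, they have index $e=\min(s,w)\ge2$, and the fibre of $0$ is given by
\[
\hat h+\bar bh=(1+B)x^t+\bar ax^w+a\bar bx^s ,
\]
whose nonzero roots are simple. Were $B\ne1$, the point $0$ would be isolated and $g\in K(x^e)$. So $s>1$ implies $B=1$ and $\epsilon\ne0$, and $0,\infty$ are the only ramified points in their common fibre.

If $\epsilon=0$, then $c=0$ and there is one packet, of kind (I). Its size is odd, so it contains a class of size $1$, which is impossible. Hence $\epsilon\ne0$. After a change of the target coordinate,
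\[
g=\frac{(u+\alpha)(y+y_0)}{(u+\alpha')(y+y_0')},\qquad \alpha\ne\alpha',\quad \alpha\alpha'\ne0 .
\]

\emph{Suppose $p=1$.} Then $s>1$ by the standing assumption. Both packets are single points of index $e'=Q+1-c$, and $n=e'+s-1$. Suppose $e'\ge3$. Then Lemma \ref{lem-iso} gives $g=g_1\circ g_2$ with $\deg g_2=e'<n$. The points above a ramified point of $g_1$ are ramified for $g$, and the sum of their indices is a multiple of $e'$ greater than $e'$. So $g(0)$ is the only branch point of $g_1$, and it must be wild. Then $e=Q$ and $e'\mid2Q$, a contradiction.

Hence $Q=c=2$, and only $0$ and $\infty$ are ramified. So $D^*\le4$, $n=5$ and $(s,t)=(5,7)$. The two common roots satisfy $\bar a+a\bar bx^3=0$ and are interchanged by $\sigma$. A scaling makes them $\omega$ and $\omega^2$, and then $h=1+x^5+x^7$. With $z=x/(x+1)$ we have $1/(g+1)=z+1/(z^2+z)^2$. By Lemma \ref{lem-five}, this gives row 7.

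\emph{Suppose $p\ge3$.} The numbers of regular points in the two packets differ by at most $1$. So $R\ge2\mu-1$, and \eqref{eq-reg} gives $Q=2$. Hence $\mu\le4$ and $R\le4\mu-4$.

A point of index $3$ in a packet would be isolated, and $g$ would be invariant under an automorphism of order $3$ fixing it. If $s>1$, this automorphism would also fix $0$ and $\infty$, which is impossible. If $s=1$, its other fixed point lies in the other packet, $c=0$, and it acts freely on every class. Then $\mu=3$ and $6\mid p-1$, so $R\ge12$, which is again impossible.

So each packet has $p'=p-c/2$ regular points, and $p'\le2\mu-2$. If $p'>\mu$, then $\mu=4$, $p'=6$ and there is a class of size $2$. This is excluded by the equality case of \eqref{eq-reg}. Thus $p'=\mu$, and $p=3$ by (II). If $c=2$, rescale $u$ so that $\alpha'=1$. The invariants at $u=\omega$ and $u=\omega^2$ agree only if $(\alpha+\omega)^3=(\alpha+\omega^2)^3$, that is, $\alpha\in\{0,1\}$. So $c=0$, and each packet is a class.

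If $s>1$, then $n=s+6$, $\gcd(s,6)=1$ and $D^*\le12$. So $n\in\{11,13,17,19\}$, contrary to Lemma \ref{lem-prime}. Hence $s=1$ and $n=7$. The polynomial \eqref{eq-quartic} is divisible by $x^3+\sqrt{y_0}$ for some $\gamma$ exactly when $(\alpha+\alpha')^2=\alpha\alpha'$ and $\sqrt{y_0}=\alpha^2(\alpha+\alpha')$. After $x$ is replaced by $(\alpha+\alpha')x$, the span of $h$ and $x^k\hat h$ is therefore the span of $(x+\omega)(x^6+\omega)$ and $(x+\omega^2)(x^6+\omega^2)$, that is, of $x^7+1$ and $x^6+x+1$. This forces $k=1$ and $\alpha+\alpha'=1/a=\bar a\in U$, and $h$ becomes $1+x+x^6$. Lemma \ref{lem-isog} applies to this polynomial, with fibre $x^7=1$, and gives row 8.

\medskip
In the remaining cases $k=1$ and $\theta>1$, and $0,\infty$ are unramified. A packet lies over $\lambda=(y_0^\theta+\bar b)/(ay_0^{\theta'})$, and $\gcd(\theta,\theta')=1$. So a fibre contains at most one packet for each value of $y_0^\theta$. There are two such values, or one if $\epsilon=0$. Let $t'$ be the odd part of $t$.

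\medskip\noindent\textbf{Case 2: $\theta>1$, and $\theta$ is even or $\epsilon=0$.}
All packets are of kind (I). The function $W$ vanishes to the same order $\delta\ge2Q$ at all their points.

Suppose $R=0$. If $\epsilon=0$, then $c=1$, so $d\ge3$, and all ramified points are isolated. This contradicts Corollary \ref{cor-k}. If $\epsilon\ne0$, then $t'=d$ and $c=2$, so $n=d(\delta-2)+1$ is odd. Hence no point is isolated, and $2Q<n\le4Q-3$. But $d(\delta-2)+1$ is either $2Q-1$ or at least $4Q-1$.

So $R>0$. By \eqref{eq-reg}, $\delta=4$, $Q=2$ and $R\le2\mu-2\le6$. As in Case 1 it follows that $R=\mu$, and so $d=1$. If $\epsilon=0$, then $c=0$ and $R=t'$ is odd, while $\mu=2$. So $\epsilon\ne0$, $t=4t'$ and $R=2t'-c\le4$. The possibility $t=12$, $n=11$ contradicts Lemma \ref{lem-prime}. Hence $(s,t)=(3,4)$, $n=5$, and the two ramified points $x_1,x_2$ are linked.

Compare $x\hat h+\lambda h$ with $(x+x_0)(x+x_1)^2(x+x_2)^2$. We get $B=1$, so we may scale to $b=1$. Then $x_1x_2=1$ and $h(x_i)=ax_i^2(x_i+\lambda)$. At $x_i$ we have $c_2=\lambda$ and $c_5=\epsilon x_i/(a^2(x_i+\lambda)^2)$. Equality of the invariants gives $\lambda=1$. With $z=1/(x+1)$ we then have
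\[
\frac1{g+1}=z+1+\frac1{1+a(z^2+z)^2}.
\]
After a translation of $z$, Lemma \ref{lem-five} applies with $\alpha=a$. For $a=1$ the ramified points are $x=\omega,\omega^2$, and we obtain row 6.

\medskip\noindent\textbf{Case 3: $\theta\ge3$ is odd and $\epsilon\ne0$.}
All packets are of kind (II). Put $\rho=y_0^\theta$. Up to a constant, $L_1$ is $\lambda+\rho x$ or $\lambda b\rho+\bar bx$, according as $\theta'$ is even or odd. Since $\lambda=(\rho+\bar b)x^{1-s}/a$, each of the conditions $L_1=0$ and $L_2=0$ prescribes $x^s$. So among the $p\theta$ points with $x^t=\rho$, each of the indices $Q\pm1$ occurs $0$ or $d$ times.

\emph{Suppose $R>0$.} First note that $Q=2$, $d\le3$ and $p\ge5$ cannot hold together. Indeed, they give $6p-5\le n\le\max\{4\mu-3,9\}$, where $\mu\le8$, and $\mu\le6$ if $p=5$.

If $d\ge3$, then $R\ge d\mu$, and \eqref{eq-reg} gives $Q=2$, $d=3$ and $\mu\ge4$. As $\mu\le2p$ and $\gcd(p,d)=1$, we get $p\ge5$, which was just excluded. So $d=1$, and \eqref{eq-reg} gives $Q(2p\theta-4)\le16p-8$. Hence $\theta=3$ and $t\in\{6,12,18\}$. Then $n=t\pm1$ is prime, and Lemma \ref{lem-prime} gives $n-1\le2Qp=2t/3$. Thus $(s,t)=(5,6)$ and $c=2$.

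Let $x_1,x_2$ be the common roots, and put $u_i=ax_i^5=1+bx_i^6$. The ramified points are $\omega^{\pm1}x_i$, and they lie over $\omega^{\mp1}g(x_i)$. So $g(x_1)=g(x_2)$, and $\omega^2x_1$ is linked to $\omega^2x_2$. At a ramified point, $c_2=(\lambda+x^7)/h$ and $c_3=\epsilon x^7/h^2$. At $\omega^2x_1$ we have $h=\omega^2u_1$ and $x^7=\lambda\omega u_1/u_2$. So the invariant there is $\epsilon^2u_1u_2/(\lambda(u_2+\omega u_1)^3)$, and symmetrically at $\omega^2x_2$. This is a contradiction, since
\[
(u_2+\omega u_1)^3+(u_1+\omega u_2)^3=u_1u_2(u_1+u_2)\ne0 .
\]

\emph{Suppose $R=0$.} Then $p\theta=d$, so $p=1$ and $d\ge3$. By Corollary \ref{cor-k}, two points are linked. So all $2d$ points have the same index $e=Q\pm1\ge3$. From $n-1=d(e-1)$ and $n\le4e-3$ we get $d=3$ and $n=3e-2$. An inertia group has two orbits of length $e$ and a set $Y$ of $e-2$ fixed elements.

Each $y\in Y$ is joined to each long orbit by a colour of valency at least $e$. As $n-1<3e$, there are exactly two such colours $C$ and $C'$. They are conjugate, and $y$ is joined to one orbit by $C$ and to the other by $C'$. By \eqref{eq-avg}, $D(C)=D(C')\ge e+2$. Suppose $e\ge5$. Then two elements of $Y$ are joined to the long orbits in the same way. The colour between them has $D\le|Y|$, so it is neither $C$ nor $C'$. The colours other than $C,C'$ generate an invariant equivalence relation, whose classes have a common size greater than $1$. The set $Y$ is a union of such classes, contrary to $\gcd(e-2,3e-2)=1$.

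Hence $e=3$, and $(s,t)=(3,6)$ or $(9,12)$. Now Lemma \ref{lem-seven} applies. The only multiple of $1+\omega x^3+\omega x^6$ of the form $1+ax^9+bx^{12}$ is $1+x^9+\omega x^{12}$. We obtain rows 9 and 10, and the proof is complete.
\end{proof}

\section{The case that $k+t$ is even}

The last two rows of the table arise in the following theorem.

\begin{theorem}\label{thm-last}
Let $k\le1$ and let $k+t$ be even. Then $g$ is exceptional if and only if, after a scaling, $(k,h)$ is in row 4 or row 5.
\end{theorem}

\begin{proof}
For row 4, put $z=1/(x+1)$. Then $1/(g+1)=z^4+az^2+az$, and $\sigma$ becomes $z\mapsto z^q+1$. The colours correspond to the roots of $z^3+az+a$, on which $\sigma$ acts by $q$-th powers. This gives the stated condition. Since $1+x^4+x^5=(1+x+x^2)(1+x+x^3)$, the condition of row 5 follows too. Now suppose that $g$ is exceptional.

\medskip\noindent\textbf{Case 1: $k=0$.}
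Here $s,w$ are odd, and $t\ge4$ by Lemma \ref{lem-key}(b). Reversing $h$ if necessary, we assume $s<w$. Then $\gcd(t,w-s)=2$, and exactly one of $t$ and $w-s$ is divisible by $4$. The fibre over $\lambda$ is given by
\[
[(1+\lambda b)x^t+\bar b+\lambda]+x^s[\bar ax^{w-s}+\lambda a].
\]
A ramified point in $K^*$ is a root of both brackets. If the first bracket is not identically zero, such a point has index $2$ and is the only ramified point in its fibre, which is impossible. So if $B\ne1$, only $0$ and $\infty$ can be ramified, with odd index $s<n$. This violates the Riemann--Hurwitz formula.

Hence $B=1$, and all ramified points lie over $\bar b$. Those in $K^*$ have index $2$, and
\[
xg'=(x^t+\bar b)(ax^s+\bar abx^w)/h^2 .
\]
Every root of $x^t+\bar b$ is ramified, so $x^{w-s}$ is constant on these roots. Thus $t$ is a power of $2$. The unique root has $\delta_P=t+2$, and the other points of index $2$ have $\delta_P=2$. So it is isolated by Lemma \ref{lem-local}(a), a contradiction.

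\medskip
From now on $k=1$ and $t$ is odd. We define the following data.
\[
\begin{array}{l|ccccccc}
&\tau_1&\tau_2&N_1&N_2&L&M&j\\ \hline
s\text{ odd}&bx^t&ax^s&B&A&x^{t+1}&(t+1)/2&w/2\\
s\text{ even}&x^{-t}/b&ax^{-w}/b&1/B&A/B&\bar bx^{1-t}/b&(1-t)/2&-s/2
\end{array}
\]
The monomials $L,\tau_1,\tau_2$ have degrees $2M$, $2M-1$, $2M-1-2j$. Put $S=\tau_1+\tau_2$ and $W=S+N_1/\tau_1+N_2/\tau_2$. Then
\begin{equation}\label{eq-LW}
g=L+\frac{LW}{1+S},\qquad xg'=\frac{LW}{(1+S)^2}.
\end{equation}
The ramified points and the common roots are zeros of $W$ in $K^*$. These zeros have even order, while the zeros of $1+S$ are simple. So $g=L$ at every zero of $W$. Let $M'$ be the odd part of $|M|$. The zeros of $W$ in one fibre lie in a coset of the $M'$-th roots of unity, and they are distinguished by the value of $\tau_1$.

\medskip\noindent\textbf{Case 2: $N_1\ne N_2$.}
At a zero of $W$, put $S_1=N_1/\tau_1+\tau_2$. Then $SS_1=N_1+N_2\ne0$. The coefficient of $\xi^2$ in $W$ is $S$ if $j$ is even, and $S_1$ if $j$ is odd. So the zeros of $W$ are double, the common roots are unramified, and every ramified point has $\delta_P=2$. By \eqref{eq-LW}, index $3$ requires $\tau_1+N_1/\tau_1=1$, so it occurs at most twice in a fibre. Let $\mu\ge0$ be the largest size of a class of points of index $2$. Then $D^*\le\max\{2\mu,6\}$.

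We claim that $\mu^2\le2M'\le t+1$. Put $z=\tau_2/\tau_1$. At a zero of $W$ we have
\[
\tau_1\tau_2=z_1:=(N_1z+N_2)/(z+1),
\]
so $z$ determines $\tau_1$. On the zeros of $W$ in one fibre, $z$ and $z_1$ are proportional to $x^{-2j}$ and $x^{-2j-2}$. By Minkowski's theorem, there is a nonzero pair of integers with $\alpha j+\beta(j+1)\equiv0\pmod{M'}$ and $|\alpha|+|\beta|\le\sqrt{2M'}$. Then $z^\alpha z_1^\beta$ is constant on these zeros. As a function of $z$ it is nonconstant, of degree at most $|\alpha|+|\beta|$. This proves the claim.

If $d=1$, then $\mu^2-2\le n\le\max\{4\mu-3,9\}$. So $\mu\le3$ and $D^*\le6$. Since $n$ is even and no index equals $4$, this contradicts Lemma \ref{lem-key}(b).

Let $d\ge3$. If $\mu>0$, then \eqref{eq-reg} gives $2d\mu\le8\mu-8$, so $d=3$ and $\mu\ge4$. Then $\mu^2\le2M'\le t+1\le n+6\le4\mu+3$. This forces $t=17$, contrary to $3\mid t$. So $\mu=0$, and at least $d$ fibres have two points of index $3$. From $4d\le2n-2\le16$ and $n\equiv1\pmod d$ we get $d=3$ and $n=7$, and so $c=1$. The common roots are then the cube roots of an element of $U$. By Lemma \ref{lem-seven}, $m$ is even, so one of them lies in $U$. This is a contradiction.

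\medskip
It remains to treat $N_1=N_2=N$, where $W=(\tau_1+\tau_2)(1+N/(\tau_1\tau_2))$. Let $Z_1$ and $Z_2$ be the zero sets of the two factors. The set $Z_i$ is given by an equation $x^{2j_i}=\text{const}$, where
\[
j_1=|j|\le|M|,\qquad j_2=t-j_1>j_1,\qquad\gcd(j_1,j_2)=d .
\]
Put $p_i=\gcd(M,j_i)$. Then $p_1,p_2,d$ are pairwise coprime, $p_1p_2\mid M$ and $dp_i\mid j_i$. If a fibre meets $Z_i$, the size of the intersection is the odd part of $p_i$. Let $Q_0,Q_1,Q_2$ be the $2$-parts of $2M,2j_1,2j_2$. Exactly one of $Q_1,Q_2$ equals $2$. From \eqref{eq-LW} we read off the following.
\begin{itemize}
\item A point of $Z_1\cap Z_2$ has $\delta_P=Q_1+Q_2$ and $e_P=\min(Q_0,Q_1+Q_2)$. There $\tau_1^2=N$, so there is at most one such point in a fibre, and at most $d$ in all.
\item A common root lies in $Z_2\setminus Z_1$. It has $\delta_P=Q_2-2$ and $e_P=\min(Q_0,Q_2-1)$.
\item Any other point of $Z_i$ has $\delta_P=Q_i$ and is regular of index $\min(Q_0,Q_i)$, with one exception. If $i=1$, $Q_0=Q_1$ and $\tau_1+N/\tau_1=1$, the index is $Q_0+1$. There are at most two such points in a fibre, and at most $2d$ in all.
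\end{itemize}
When $Q_0=Q_1$, all indices other than $Q_0+1$ are powers of $2$, and two points of index $Q_0+1$ in one fibre require $2p_1\ge3Q_0$. So in all cases \eqref{eq-DP} gives
\begin{equation}\label{eq-crude}
D^*\le2(p_1+p_2).
\end{equation}

\noindent\textbf{Case 3: $N_1=N_2$ and $d=1$.}
Here $n=t\pm1$ is divisible by $4$. So $n=2|M|$ if $M$ is even, and $n\ge2|M|-2$ if $M$ is odd.

Suppose $n=4$. By Lemma \ref{lem-key}(b), $M=\pm2$, and the unique ramified point lies in $U$ and in $Z_1\cap Z_2$. Scale so that it is $1$. If $M=2$, then $(s,t)=(1,3)$ and $a=b\in\gf_q$, as in row 4. If $M=-2$, then $t=5$ and $c=2$. So $Z_2=\{1,\omega,\omega^2\}$, $s=4$ and $h=1+x^4+x^5$, as in row 5.

Suppose $n\ge8$. Then $D^*\ge|M|+2$, and $D^*\ge|M|+3$ if $M$ is even. By \eqref{eq-crude} and $p_1p_2\mid M$, we get $|M|=p_1p_2$ and $\min(p_1,p_2)\le2$. If the minimum is $2$, then $|M|=2M'$ and $Q_0=4$. A ramified fibre then has either a single ramified point, of index at most $5$, or at most $M'$ ramified points, all of index $2$ except possibly one of index $4$. This gives $D^*\le|M|+2$, which is false. Hence $\{p_1,p_2\}=\{1,|M|\}$.

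Let $Z$ be the set $Z_i$ with $p_i=1$, and let $Z'$ be the other one. As $Z'$ is a union of cosets of the $M'$-th roots of unity, each point of $Z\setminus Z'$ is unramified or isolated.

Let $M$ be odd. A point of $Z\cap Z'$ would have index $2$ and a larger different exponent than any other point, so it would be isolated. Hence $Z\cap Z'$ is empty, and $Z$ consists either of all the common roots or of all the points of index $3$. Since $|Z|$ is odd, $|Z|=1$. This contradicts $c\ne1$ in the first case, and Lemma \ref{lem-iso}(a) in the second.

Let $M$ be even. Then $Z\setminus Z'$ consists of common roots, and $|Z|=j_i$. If $Z=Z_2$, then $j_2\le3$ and $n<8$. So $Z=Z_1=\{P_0\}\subset Z_2$ and $j_1=1$. From $M\mid j_2$ we get $j_2=2|M|$, $Q_2=2Q_0\ge8$ and $c=2$. Now $Z_2$ lies in one fibre, and all its points have index $Q_0$. Regular points with $\delta_P\ge8$ are excluded by \eqref{eq-reg}. So $Z_2$ consists of $P_0$ and the two common roots, and $n=3Q_0$. The common roots have $\kappa_P=Q_2-1$, whereas $\kappa_{P_0}\ge Q_2+2$. Thus $P_0$ is isolated, and $g=g_1\circ g_2$ with $g_1$ exceptional of degree $3$. But $g_1$ has two branch points, and $g$ has only one.

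\medskip\noindent\textbf{Case 4: $N_1=N_2$ and $d\ge3$.}
By Corollary \ref{cor-k}, $M'>1$. Put $t_0=t/d\ge3$. If $c=2$, then $|Z_2|\ge3d$ and $t_0\ge5$. So always $t_0-c\ge2$. By Lemma \ref{lem-key}(a) and \eqref{eq-crude},
\begin{equation}\label{eq-d}
d(t_0-c)=n-1\le4(p_1+p_2)-4\le4t_0-4 .
\end{equation}
If $d\ge5$, this forces $c=2$, $t_0=d=5$ and $n=16$. Then $D^*\le10$, contrary to Lemma \ref{lem-key}(b).

So $d=3$, and \eqref{eq-d} gives $|M|\le2(p_1+p_2)+1$ and $p_1\ne p_2$. Hence one of the $p_i$ exceeds $|M|/4$. Since $3\nmid M$, $3p_1\le|M|$ and $3p_2\le j_2<2|M|$, we conclude that $|M|=2p_2$ and $j_2=3p_2$. So $t=4p_2\pm1$, and $Z_2$ is a union of three cosets of the $M'$-th roots of unity.

If $p_2$ is even, then $j_1$ is odd and $p_1=1$. A point of $Z_1\setminus Z_2$ would be isolated of index $2$. So $j_1=3$ and $p_2\in\{2,4\}$, contrary to $M'>1$.

If $p_2$ is odd, then $p_2\ge5$, $p_1=2$, $Q_0=4$ and $Q_2=2$. A fibre meeting $Z_2$ has $p_2-c$ ramified points. They have index $2$, except that a point of $Z_1\cap Z_2$ has index $4$. Any other fibre has at most one ramified point, of index at most $5$. Hence $D^*\le2(p_2-c)+2$, and $D^*\le2(p_2-c)$ if $Z_1\cap Z_2$ is empty. From $t-3c\le2D^*-4$ we get $t=4p_2-1$, $c\le1$ and $Z_1\cap Z_2\ne\emptyset$.

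On the points of $Z_2$ in one fibre, the set of values of $\tau_1$ is therefore a coset containing $\sqrt N$. So it is stable under $\tau_1\mapsto N/\tau_1$. The common roots are the points with $\tau_1+N/\tau_1=1$, so they come in pairs. Thus $c=0$, $n=4p_2$ and $D^*\le n/2+2$. This contradicts Lemma \ref{lem-key}(b), and completes the proof of this theorem and of Theorem \ref{thm-main}.
\end{proof}

\section{Summary and concluding remarks}

We have determined all permutation trinomials of Niho type over $\gf_{q^2}$ for even $q>4(k+t)^4$. Apart from three infinite series, only twelve exponent triples occur. For these the function $g$ has degree at most $11$, and in rows 6--15 its Galois closure has genus $1$. This explains why the sporadic examples in the literature all have small exponents.

The bound on $q$ is used only in Lemma \ref{lem-GTZ}; the classification of the exceptional functions $g$ holds for every even $q$. Our theorem gives no necessary conditions for trinomials that have no representation \eqref{eq-f} within the bound, such as those whose exponents involve $(q+1)/3$.

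Lemmas \ref{lem-key}(a), \ref{lem-iso} and \ref{lem-prime} hold in every characteristic and do not depend on the number of terms. They should be useful for trinomials in odd characteristic, and for quadrinomials and pentanomials, where the corresponding classifications remain open.

\end{document}
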